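\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\text{\rm Gal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\gh}{\widehat{\gamma}}
\newcommand{\Rb}{\overline{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Concentrated classes]
{Concentrated classes and the elementary type conjecture for
abstract quaternionic pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    The Elementary Type Conjecture is now a theorem for fields, but
    Marshall's original form of it, for abstract quaternionic
    pairings, is not known.  We show that every finite
    $2$-quaternionic pairing has a canonical completion, which is
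    again $2$-quaternionic.  If a single nonzero class is split by all
    square classes outside a proper subgroup, then the completion has
    a direct factor which is of local type or is a group extension.
    We deduce the conjecture for all pairings whose values are
    generated by such classes, and we show that a minimal
    counterexample has no norm group of index $2$.
\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

Let $F$ be a field of characteristic not $2$ for which
$G=\Gal(F(2)/F)$ is finitely generated.  The cup product
$H^1(G,\F_2)\times H^1(G,\F_2)\to H^2(G,\F_2)$ obeys a short list of
axioms, the most important being the linkage condition.  A bilinear
map $\gamma:H\times H\to Q$ which obeys them is called a
$2$-quaternionic pairing \cite[\S1]{LLMS}.  Marshall's Elementary
Type Conjecture predicts that every finite such pairing, whether or
not it comes from a field, is assembled from pairings of local type
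and totally degenerate pairings by direct products and group
extensions.  (See \cite{Ma2}, \cite{Ma3} and \cite{MY}.  Marshall
also allows structures which are not bilinear.  We do not.)

Pstr\k{a}gowski \cite{P} has recently proved the conjecture for
fields, at every prime.  In particular, the characterization of
Demu\v{s}kin groups by Labute, Lemire, Min\'a\v{c} and Swallow
\cite[Theorem~1]{LLMS} is now unconditional.  The proof in \cite{P}
applies Ramsey theory to the additive structure of the field, so it
does not decide whether the axioms alone force elementary type.  For
odd $p$ they do not: see the examples of Kula discussed in
\cite[Remark~2]{LLMS}.  For $p=2$ the question is, as far as we know,
open.

In this paper we obtain a decomposition theorem from the axioms
alone.  Write $cx$ for $\gamma(c,x)$, and call $c\in H$ a \emph{slot}
of $q\in Q$ if $q=cx$ for some $x\in H$.  Over a field, this says
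that $F(\sqrt{c})$ splits $q$.  We call $q$ \emph{concentrated} if
$q\ne0$ and every element of $H$ outside some proper subgroup is a
slot of $q$.  The quaternion division algebra over a local field is an
example.  More generally, if the norm group $N(a)=\{x : ax=0\}$ has
index $2$ in $H$, then the nonzero element of $aH$ is concentrated.

\begin{theorem}\label{th:main}
    Let $(H,Q,\gamma)$ be a finite $2$-quaternionic pairing, and let
    $\Hh$ be the space of linear maps $f:H\to Q$ such that $f(x)\in xH$
    for all $x\in H$.  Then $\gamma$ induces a $2$-quaternionic
    pairing $(\Hh,Q,\gh)$ with the following properties.
    \begin{enumerate}
        \item If $\gh$ is of elementary type, then $\gamma$ is the
        direct product of $\gh$ and a totally degenerate pairing.
        \item If $q$ is a concentrated class of $\gamma$, then $\gh$
        has a direct factor which takes the value $q$ and which is
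        either of local type or the group extension of a pairing with
        nonzero radical.
    \end{enumerate}
\end{theorem}

\begin{corollary*}
    Suppose that some finite $2$-quaternionic pairing is not of
    elementary type, and choose one with $|Q|$ least.  Then it has no
    concentrated class.  In particular, none of its norm groups has
    index $2$.
\end{corollary*}

Applied repeatedly, Theorem~\ref{th:main} gives a classification
with no bound on $|H|$ or $|Q|$.

\begin{theorem}\label{th:class}
    For a finite $2$-quaternionic pairing $(H,Q,\gamma)$ the
    following are equivalent:
    \begin{enumerate}
        \item $Q$ is generated by concentrated classes.
        \item $\gamma$ is a direct product of pairings each of which
        is totally degenerate, of local type, or the group extension
        of a totally degenerate pairing.
    \end{enumerate}
\end{theorem}

The list in (2) includes the cup products of all finitely generated
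groups $\Gal(F(2)/F)$ of cohomological dimension $2$.  We do not
prove Marshall's conjecture in general.  What is missing is described
in Remark~\ref{re:open}.

Among earlier results on the abstract conjecture, Marshall settled the
reduced case \cite{Ma1}, and small orders have been checked (see
\cite{CM} and the survey \cite{Ef}).  Carson and Marshall \cite{CM}
described the Witt rings of characteristic $2$ having a norm group of
\emph{order} $4$, and Cordes \cite{Co} treated some further cases.
Closest to Theorem~\ref{th:main} is the work of Fitzgerald and Yucas
\cite{FY1}, who gave criteria for the existence of a factor of local
type in terms of norm groups of \emph{index} $2$.  Our hypothesis
concerns just one class, and it does not require any norm group of
$\gamma$ itself to have small index.  Double counting is an
established tool in this subject, due to Fitzgerald and Yucas
\cite{FY2} and to Kula (see \cite[Proposition~1]{LLMS}).  The space
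$\Hh$ is what operator theorists call a reflexive closure \cite{La}.
The point here is that it inherits the linkage condition.

In section~\ref{se:pairings} we fix notation and use the linkage
condition to define a symbol $[q,\psi]$.  In
section~\ref{se:completion} we construct $\gh$.  The core of the
argument is section~\ref{se:two}, where a norm group of index $2$ is
shown to behave in one of two ways: as in a local field, or as in a
field of Laurent series.  In section~\ref{se:split} we split off the
corresponding factor.  We then prove the two theorems, and we end with
a criterion for Demu\v{s}kin groups.

\section{$2$-Quaternionic Pairings}\label{se:pairings}

All spaces are finite $\F_2$-vector spaces, written additively, and
$H^*$ is the dual of $H$.  For $U\subset H$ we write $U^\perp$ for its
annihilator in $H^*$.  A bilinear map $\gamma:H\times H\to Q$, together
with an element $\eps\in H$, is a \emph{$2$-quaternionic pairing} if:
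\begin{enumerate}
    \item[(P1)] $x(x+\eps)=0$ for all $x\in H$;
    \item[(P2)] (linkage) whenever $cx=dy$, there is $z\in H$ with
    $cz=dz=cx$;
    \item[(P3)] the map $H\otimes H\to Q$ is onto, and its kernel is
    spanned by the tensors $x\otimes y$ with $xy=0$.
\end{enumerate}
The element $\eps$ is usually denoted $-1$, and (P3) is a restatement
of conditions (1) and (4) in \cite[\S1]{LLMS}.  By (P1), $\gamma$ is
symmetric.

For $c\in H$ and $\xi\in Q^*$ put $\xi_c(x)=\xi(cx)$ and
\begin{equation*}
    Q(c)=cH,\qquad R(c)=N(c)^\perp=\{\xi_c : \xi\in Q^*\}.
\end{equation*}
The \emph{radical} of $\gamma$ is $\{c : Q(c)=0\}$.  The pairing is
\emph{totally degenerate} if $Q=0$, and \emph{of local type} if
$|Q|=2$ and the radical is zero.  It is \emph{of elementary type} if
it is obtained from pairings of these two kinds by the following
operations.  For each operation we record how to recognize it.

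(A) \emph{Direct product}.  Here $H=H_1\oplus H_2$ and
$Q=Q_1\oplus Q_2$, with $\gamma$ and $\eps$ defined componentwise.

Suppose that a $2$-quaternionic pairing satisfies $H=H_1\oplus H_2$
and $H_1H_2=0$, and that an equality $x_1y_1=x_2y_2$ with
$x_i,y_i\in H_i$ holds only when both sides vanish.  Then it is a
direct product.  Indeed, the kernel in (P3) is spanned by tensors
lying in the four summands $H_i\otimes H_j$, and (P1) and (P2) pass to
$H_i$ by projection.

(B) \emph{Group extension}.  Given $(H',Q',\gamma')$ with element
$\eps$, put $H=H'\oplus\langle t\rangle$ and $Q=Q'\oplus tH'$, where
$tH'$ is a copy of $H'$, and extend $\gamma'$ by setting $tt=t\eps$.

Suppose that a $2$-quaternionic pairing has a subgroup $H'\ni\eps$ of
index $2$ such that $N(t)=\{0,t+\eps\}$ for every $t\notin H'$.  Then
it is a group extension.  Indeed, $N(c)\subset H'$ for all nonzero
$c\in H'$, so (P2) holds within $H'$.  Defining $Q'$ by (P3) gives a
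$2$-quaternionic pairing on $H'$.  Every product which vanishes in $Q$
vanishes in its group extension, so (P3) supplies an inverse to the
natural map $Q'\oplus tH'\to Q$.

\begin{lemma}\label{le:et}
    If $\gamma$ is of elementary type, then every $\psi\in H^*$
    vanishing on the radical lies in $R(c)$ for some $c\in H$.
\end{lemma}

\begin{proof}
    This is clear for totally degenerate pairings and for pairings of
    local type, and it passes to direct products.  Consider a group
    extension.  If $H'=0$, it is totally degenerate.  Otherwise the
    functional with kernel $H'$ lies in $R(c)$ for any nonzero
    $c\in H'$.  Any other functional vanishes at $t+\eps$ for some
    $t\notin H'$, and so lies in $R(t)$.
\end{proof}

From now on $\gamma$ is an arbitrary finite $2$-quaternionic pairing.

\begin{lemma}\label{le:rec}
    If $cx=dy$ and $\psi\in R(c)\cap R(d)$, then $\psi(x)=\psi(y)$.
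\end{lemma}

\begin{proof}
    With $z$ as in (P2), we have $x+z\in N(c)$ and $y+z\in N(d)$.
\end{proof}

We may therefore define
\begin{equation*}
    [q,\psi]=\psi(x)\qquad\text{whenever $q=cx$ and $\psi\in R(c)$.}
\end{equation*}
This symbol is defined when $\psi\in R(c)$ for some slot $c$ of $q$,
and it does not depend on $c$ or $x$.  For a fixed slot $c$ it is
additive in $\psi\in R(c)$.

\begin{lemma}\label{le:count}
    Let $q\ne0$, and let $D\subset H$ be a subgroup containing every
    element which is not a slot of $q$.  Then $[q,\psi]$ is defined
    and equal to $1$ for all nonzero $\psi\in D^\perp$.  Consequently
    $\dim\big(R(c)\cap D^\perp\big)\le1$ for every slot $c$ of $q$.
\end{lemma}

\begin{proof}
    Let $P$ be the set of slots of $q$, and let
    $S=\{c : \psi\in R(c)\}$.  Since $\gamma$ is symmetric, the
    functions $(-1)^{\psi(c)}$ and $(-1)^{\psi(x)}$ have the same sum
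    over the pairs $(c,x)$ with $cx=0$.  The same is true for the
    pairs with $cx=q$.  Summing first over $x$, we find
    \begin{align*}
        \sum_{c\in H}|N(c)|(-1)^{\psi(c)}&=\sum_{c\in S}|N(c)|,\\
        \sum_{c\in P}|N(c)|(-1)^{\psi(c)}
        &=\sum_{c\in S\cap P}|N(c)|(-1)^{[q,\psi]}.
    \end{align*}
    Suppose that $S\cap P$ is empty or that $[q,\psi]=0$.  As $\psi$
    vanishes outside $P$, subtraction gives
    \begin{equation*}
        \sum_{c\notin P}|N(c)|=\sum_{c\in S\setminus P}|N(c)|.
    \end{equation*}
    This is impossible, because $0$ lies in neither $P$ nor $S$.  The
    last assertion follows from the additivity of the symbol on
    $R(c)$.
\end{proof}

\section{The Completion of a Pairing}\label{se:completion}

For a subspace $U\subset H$, let $L(U)$ be the space of linear maps
$f:U\to Q$ with the following property: for any $x,y\in U$ there is
$u\in U$ such that $f(x)=ux$ and $f(y)=uy$.

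\begin{lemma}\label{le:prod}\
    \begin{enumerate}
        \item $L(H)=\Hh$.
        \item For $f\in L(U)$ and $\xi\in Q^*$ there is $u\in U$ with
        $\xi f=\xi_u$ on $U$.  There is a symmetric bilinear map
        $*:L(U)\times L(U)\to Q$ such that, for any such $u$,
        \begin{equation}\label{eq:star}
            \xi(f*g)=\xi(g(u)),\qquad g\in L(U).
        \end{equation}
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1).  Clearly $L(H)\subset\Hh$.  Let $f\in\Hh$ and $x,y\in H$, and
    write $f(x)=bx$, $f(y)=cy$ and $f(x+y)=d(x+y)$.  Then
    $x(b+d)=y(c+d)$.  By (P2) this common value equals both $xz$ and
    $yz$ for some $z$, and $u=d+z$ satisfies $ux=f(x)$ and $uy=f(y)$.

    (2).  Let $\xi,\eta\in Q^*$.  The image of the map
    $U\to U^*\oplus U^*$, $u\mapsto(\xi_u,\eta_u)$, is the
    annihilator of the set of pairs $(x,y)\in U\oplus U$ such that
    $\xi(ux)+\eta(uy)=0$ for all $u\in U$.  For such a pair, the
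    definition of $L(U)$ gives $\xi f(x)+\eta f(y)=0$.  Hence a single
    $u\in U$ satisfies both $\xi f=\xi_u$ and $\eta f=\eta_u$ on $U$.

    Choose $u'\in U$ with $\xi g=\xi_{u'}$ on $U$.  Then
    \begin{equation*}
        \xi(g(u))=\xi(uu')=\xi(f(u')).
    \end{equation*}
    This value is thus independent of the choices, and it is symmetric
    and bilinear in $f$ and $g$.  It is additive in $\xi$, because one
    $u$ serves for $\xi$, $\eta$ and $\xi+\eta$.  So it defines an
    element $f*g$ of $Q$.
\end{proof}

We call $\gh(f,g)=f*g$ on $\Hh=L(H)$ the \emph{completion} of
$\gamma$.  Let $\iota:H\to\Hh$ send $c$ to multiplication by $c$.  The
kernel of $\iota$ is the radical of $\gamma$.  By \eqref{eq:star} we
have $\iota(c)*g=g(c)$, so the radical of $\gh$ is zero.  If
$\xi f=0$ we may take $u=0$ in \eqref{eq:star}, and therefore
\begin{equation}\label{eq:dense}
    f*\Hh=f(H)=f*\iota(H),\qquad f\in\Hh.
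\end{equation}
We say that $\gamma$ is \emph{complete} if $\iota$ is onto.

\begin{proposition}\label{pr:hull}
    The triple $(\Hh,Q,\gh)$, with the element $\iota(\eps)$, is a
    complete $2$-quaternionic pairing.  If it is of elementary type,
    then $\gamma$ is complete.
\end{proposition}

\begin{proof}
    With $u$ as in \eqref{eq:star},
    $\xi(f*f)=\xi(uu)=\xi(u\eps)=\xi(f(\eps))$.  This proves (P1).

    For (P2), attach to linear maps $f,g:H\to Q$ the numbers
    \begin{align*}
        n_1(f,g)&=\big|\{(x,y,z)\in H^3 : f(x)=g(y),\ f(z)=g(z)=0\}\big|,\\
        n_2(f,g)&=\big|\{(x,y,z)\in H^3 : f(x)=g(y)=0,\ f(z)=g(z)\}\big|.
    \end{align*}
    Putting $m=|\ker f|\cdot|\ker g|\cdot|\ker f\cap\ker g|$, we have
    \begin{equation*}
        n_1(f,g)=m\,|\im f\cap\im g|,\qquad
        n_2(f,g)=m\,|f(\ker(f+g))|.
    \end{equation*}
    Thus $n_1\ge n_2$, and equality holds exactly when each element of
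    $\im f\cap\im g$ has the form $f(z)=g(z)$.  By (P2) for $\gamma$,
    equality holds for $f,g\in\iota(H)$.

    Now let $f,g\in\Hh$.  In each of the two counts, the first map is
    evaluated only at $x$ and $z$, and the second only at $y$ and $z$.
    For fixed $(x,y,z)$, Lemma~\ref{le:prod}(1) shows that $f$ and $g$
    agree at these points with elements of $\iota(H)$.  Interchanging
    the order of summation and translating $c$ and $d$, we obtain
    \begin{equation*}
        \sum_{c,d\in H}n_i\big(f+\iota(c),\,g+\iota(d)\big)
        =\sum_{c,d\in H}n_i\big(\iota(c),\iota(d)\big),\qquad i=1,2.
    \end{equation*}
    The two right-hand sides are equal.  Since $n_1\ge n_2$ term by
    term on the left, we conclude that $n_1(f,g)=n_2(f,g)$.  In view
    of \eqref{eq:dense}, this is (P2) for $\gh$.

    Using \eqref{eq:dense} once in each variable, we see that every
    tensor $f\otimes g$ is congruent to some
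    $\iota(c)\otimes\iota(d)$ modulo the tensors $f'\otimes g'$ with
    $f'*g'=0$.  So (P3) for $\gh$ follows from (P3) for $\gamma$.

    Next let $T:\Hh\to Q$ be linear with $T(f)\in f*\Hh$ for all $f$.
    Then $T\iota\in\Hh$.  Subtracting multiplication by $T\iota$, we
    may assume that $T\iota=0$.  Given $f\in\Hh$ and $\xi\in Q^*$,
    choose $u\in H$ with $\xi f=\xi_u$.  By \eqref{eq:dense}, the
    element $T(f)=T(f+\iota(u))$ lies in the image of $f+\iota(u)$,
    on which $\xi$ vanishes.  Hence $T=0$, and $\gh$ is complete.

    Finally, let $\gh$ be of elementary type and let $\psi\in\Hh^*$
    vanish on $\iota(H)$.  By Lemma~\ref{le:et}, $\psi$ also vanishes
    on the norm group $N(f)\subset\Hh$ of some $f$.  But
    $N(f)+\iota(H)=\Hh$ by \eqref{eq:dense}.  So $\psi=0$, and
    $\iota$ is onto.
\end{proof}

\section{Norm Groups of Index Two}\label{se:two}

In this section and the next, $a\in H$ is an element with
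$Q(a)=\{0,q\}$ and $q\ne0$.  Write $ax=\varphi(x)q$ and
$K=\ker\varphi=N(a)$, and put
\begin{equation*}
    P=\{c : q\in Q(c)\},\qquad S=\{c : N(c)\subset K\},\qquad
    U=H\setminus(P\cup S).
\end{equation*}
Then $0\in U$ and $a\in P\cap S$.  Since $H\setminus K\subset P$, we
have $U\subset K$.  Lemma~\ref{le:rec}, applied to $\varphi$, says:
\begin{equation}\label{eq:parity}
    \text{if $c,d\in S$ and $cx=dy$, then $\varphi(x)=\varphi(y)$.}
\end{equation}

\begin{lemma}\label{le:U}\
    \begin{enumerate}
        \item $c\in P$ if and only if $c+a\notin S$.
        \item $U$ is a subgroup, $P$ and $S$ are unions of cosets of
        $U$, and $P\cap S=a+U$.
        \item If $x\in U$, $\chi\in R(x)$ and $i\in\F_2$, then
        $[q,\chi+i\varphi]=i$.
        \item If $x,y\in U$, then $q\notin Q(x)+Q(y)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1).  By (P2), $c\in P$ if and only if $cz=az=q$ for some $z$,
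    that is, if and only if $N(c+a)$ has an element outside $K$.

    (2).  The equality $P\cap S=a+U$ follows from (1).  Let $x\in U$
    and $c\notin S$.  Both $a+x$ and $a+c$ lie in $P$, so
    $(a+x)z=(a+c)z=q$ for some $z$.  Since $xz\ne q$, we have
    $z\notin K$.  As $z\in N(c+x)$, it follows that $c+x\notin S$.
    Thus translation by $x$ preserves $S$.  By (1) it preserves $P$,
    and hence $U$.

    (3).  Since $a+x\in S$, we have $N(a+x)\subset K$, and so
    $N(a+x)\subset N(x)$.  Hence $\chi+i\varphi\in R(a+x)$.  For
    $t\in N(x)\setminus K$ we have $(a+x)t=q$ and
    $(\chi+i\varphi)(t)=i$.

    (4).  Suppose that $xz+yz'=q$.  Changing $z$ by an element of
    $N(x)$ and $z'$ by an element of $N(y)$, we may assume that
    $z\in K$ and $z'\notin K$.  Then $(a+x)z=(a+y)z'$, contrary to
    \eqref{eq:parity}.
\end{proof}

\begin{proposition}\label{pr:dich}
    At least one of the following holds:
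    \begin{enumerate}
        \item[(I)] $P=H\setminus U$;
        \item[(II)] $\eps\in K$ and $S=K\setminus U$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Assume that (I) fails, and fix $b\in S\setminus P$.  Then $b\in K$
    and $b+\eps\in N(b)\subset K$, so $\eps\in K$.  For $t\notin K$
    the element $t+\eps$ lies in $N(t)\setminus K$.  Hence
    $S\subset K$.  Put
    \begin{equation*}
        D=U\cup S,\qquad A=K\setminus D=(K\cap P)\setminus S.
    \end{equation*}
    We must show that $A$ is empty.  By Lemma~\ref{le:U}(1) we have
    $A+a=A$.  For $t\notin K$ put $M(t)=N(t)\cap K$.  The union of
    the subgroups $M(t)$ is $K\setminus S=A\cup U$.

    \emph{Step 1.  If $x\in A$ and $t\notin K$, then $xz=q$ for some
    $z\in M(t)$.}

    The elements $x$, $x+t$, $x+a$ and $x+a+t$ all lie in $P$.  By
    (P2) there are $z_1,z_2\in N(t)$ with $xz_1=(x+a)z_2=q$.  If one of
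    $z_1,z_2$ lies in $K$, it is as required.  Otherwise $xz_2=0$, and
    we take $z=z_1+z_2$.

    \emph{Step 2.  If $t\notin K$, then every coset $Y$ of $M(t)$ in
    $K$ meets $D$.}

    Suppose that $Y\subset A$.  Among the pairs
    $(y,z)\in Y\times M(t)$ we compare the number with $yz=0$ and the
    number with $yz=q$.  For each fixed $y$ the two numbers agree, by
    Step~1.  Now fix $z$ instead.  If $z\in A$, then Step~1 gives
    $x\in M(t)$ with $xz=q$, and translation of $Y$ by $x$ shows that
    the two numbers agree.  If $z\in U$, there is no $y$ with $yz=q$.
    Since $z=0$ contributes $|Y|$ pairs with $yz=0$, the two totals
    differ.  This is a contradiction.

    \emph{Step 3.  If $x\in A$ and $y\in S$, then $xy\in Q(u)$ for some
    $u\in U$.}

    Choose $t\notin K$ with $x\in M(t)$.  By Step~2 there is
    $u\in D$ with $u+x\in M(t+y)$.  Then $u(t+y)=x(t+y)=yx$.  Since
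    $\varphi(t+y)\ne\varphi(x)$, it follows from \eqref{eq:parity}
    that $u\notin S$.  So $u\in U$.

    \emph{Step 4.  $D$ is a subgroup.}

    Since $D+U=D$, it is enough to rule out $y+y'\in A$ for
    $y,y'\in S$.  In that case Step~1 gives $z\in A\cup U$ with
    $yz+y'z=q$.  Then $z\in P$, so $z\in A$, and Step~3 contradicts
    Lemma~\ref{le:U}(4).

    \emph{Step 5.  $A$ is empty.}

    Suppose that $x\in A$.  The subgroup $D$ contains $H\setminus P$,
    and $R(x)\cap D^\perp$ is dual to $Q(x)/xD$.  So
    Lemma~\ref{le:count} gives $|Q(x)/xD|\le2$.

    By Step~4 we have $x+b\in A$, so there is $t\notin K$ with
    $bt=xt$.  The elements $at=q$, $bt$ and $(a+b)t$ lie in $Q(x)$ and
    have sum zero.  Hence one of them lies in $xD$.  Each of $a$, $b$
    and $a+b$ belongs to $S$, the last because $b\notin P$.  Moreover,
    every element of $xD$ has the form $dx$ with $d\in S$, since
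    $ux=(a+u)x$ for $u\in U$.  As $\varphi(t)\ne\varphi(x)$, this
    contradicts \eqref{eq:parity}.
\end{proof}

\section{Approximation and Splitting}\label{se:split}

We keep the notation of section~\ref{se:two}.  For $c\in H$ put
\begin{equation*}
    \Rb(c)=R(c)\cap U^\perp=(N(c)+U)^\perp.
\end{equation*}
In case (II) we have $a\in K\setminus U$, and $N(t)\cap K\subset U$
for $t\notin K$.  So in that case
\begin{equation}\label{eq:rigid}
    N(t)+U=\langle t+\eps\rangle+U\ne H,\qquad t\notin K.
\end{equation}

\begin{lemma}\label{le:class}
    For $c\notin U$, the space $\Rb(c)$ is nonzero and depends only on
    the coset $c+U$.  In case \textup{(I)} it has dimension $1$.
\end{lemma}

\begin{proof}
    Let $x\in U$.  In case (I), Lemma~\ref{le:count} shows that
    $\Rb(c)$ and $\Rb(c+x)$ have dimension at most $1$.  By
    Lemma~\ref{le:U}(4), the subspace $cU+xH$ does not contain $q$.
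    Choose $\xi\in Q^*$ vanishing on it, with $\xi(q)=1$.  Then
    $\xi_c=\xi_{c+x}$ is a nonzero element of both spaces.

    In case (II), \eqref{eq:rigid} settles the elements $c\notin K$.
    Let $c\in S$.  Then $\varphi\in\Rb(c)$, and by symmetry it remains
    to show that each $z\in N(c)$ lies in $N(c+x)+U$.  Note that
    $z\in K$, and choose $t\in N(x)\setminus K$.  Then
    $(c+x)t=(t+z)c$, so (P2) gives $w$ with
    \begin{equation*}
        w+t\in N(c+x),\qquad w+c\in N(t+z).
    \end{equation*}
    The first relation shows that $w\notin K$.  The second and
    \eqref{eq:rigid} then give $w+c\equiv t+z+\eps$ modulo $U$.  So the
    element $(w+t)+(c+x+\eps)$ of $N(c+x)$ is congruent to $z$.
\end{proof}

\begin{lemma}\label{le:approx}
    If $x,y\in U$, then $\big(N(x)\cap N(y)\big)+U=H$.
\end{lemma}

\begin{proof}
    Let $\psi\in U^\perp$ be nonzero.  We must show that
    $\psi\notin R(x)+R(y)$.  We claim first that there are $c\in P$ and
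    $i\in\F_2$ with
    \begin{equation}\label{eq:detect}
        \psi+i\varphi\in\Rb(c),\qquad [q,\psi+i\varphi]=1+i.
    \end{equation}
    In case (I), Lemma~\ref{le:count} gives this with $i=0$.  In case
    (II) take $i=1+\psi(a)$, and choose $c\notin K$ with
    $\psi(c+\eps)=i$.  This is possible for $i=0$ because we may
    change $c$ by $a$, and for $i=1$ because $H\setminus K$ generates
    $H$.  Then \eqref{eq:detect} follows from \eqref{eq:rigid} and
    $ca=q$.

    Comparing \eqref{eq:detect} with Lemma~\ref{le:U}(3), we see that
    $\psi\notin R(u)$ for $u\in U$.  As $\psi$ was arbitrary,
    \begin{equation}\label{eq:one}
        \Rb(u)=0,\qquad u\in U.
    \end{equation}

    Now suppose that $\psi=\xi_x+\chi$ with $\xi\in Q^*$ and
    $\chi\in R(y)$.  If $u$ is in the radical of the symmetric form
    $\xi(uu')$ on $U$, then $\xi_u=0$ by \eqref{eq:one}, and so
    $\xi_c(u)=0$.  Hence $\xi_c$ agrees on $U$ with $\xi_{u_0}$ for
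    some $u_0\in U$.  Replacing $c$ by $c+u_0$, which by
    Lemma~\ref{le:class} preserves \eqref{eq:detect}, we may assume
    that $\xi_c\in\Rb(c)=\Rb(c+x)$.  Then $R(c+x)$ contains both
    $\xi_x=\xi_{c+x}+\xi_c$ and $\psi+i\varphi$.  Since $c+x\in P$,
    the symbol is additive on $R(c+x)$, and Lemma~\ref{le:U}(3) gives
    \begin{equation*}
        i=[q,\chi+i\varphi]=[q,\xi_x]+[q,\psi+i\varphi]=1+i,
    \end{equation*}
    a contradiction.
\end{proof}

\begin{proposition}\label{pr:split}
    Suppose that $\gamma$ is complete.  Then $\gamma$ is the direct
    product of pairings on $U$ and on a subspace $H_1\ni a$.  The
    pairing on $H_1$ is of local type in case \textup{(I)}.  In case
    \textup{(II)} it is the group extension of a pairing on
    $H_1\cap K$ whose radical contains $a$.
\end{proposition}

\begin{proof}
    For $z\in H$, let $f_z:U\to Q$ be multiplication by $z$.  By
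    Lemma~\ref{le:approx}, $f_z\in L(U)$.  Fix $c\in H$ and define a
    linear map $T:H\to Q$ by $T(z)=f_c*f_z$.  Given $\xi\in Q^*$,
    choose $u\in U$ such that $\xi_c=\xi_u$ on $U$.  Then
    \eqref{eq:star} reads
    \begin{equation}\label{eq:T}
        \xi T=\xi_u\quad\text{on $H$.}
    \end{equation}
    In particular $\xi T(z)=0$ whenever $\xi$ vanishes on $Q(z)$, so
    $T\in\Hh$.  By completeness, $T$ is multiplication by some
    $h\in H$.  By \eqref{eq:T} and \eqref{eq:one} we have $\Rb(h)=0$,
    so $h\in U$ by Lemma~\ref{le:class}.  Also \eqref{eq:T} gives
    $hz=cz$ for all $z\in U$.

    Thus every coset of $U$ contains an element $c+h$ with
    $(c+h)U=0$.  Since $aU=0$ and $a\notin U$, we may write
    $H=H_1\oplus U$ with $a\in H_1$ and $H_1U=0$.

    Suppose that $cz=xy$ with $c,z\in H_1$, $x,y\in U$ and $c\ne0$.
    Then $z+y\in N(c+x)$.  By Lemma~\ref{le:class},
    $z\in N(c)+U=N(c)$, so $cz=0$.  By (A), the decomposition is a
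    direct product.

    For nonzero $c\in H_1$ we have $R(c)=\Rb(c)$.  In case (I) this
    gives $Q(c)=\{0,q\}$, so the pairing on $H_1$ is of local type.
    In case (II), \eqref{eq:rigid} and (B) show that it is the group
    extension of a pairing on $H_1\cap K$, and $aK=0$.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:class}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
    By Proposition~\ref{pr:hull}, $\gh$ is a complete $2$-quaternionic
    pairing.  If it is of elementary type, then $\iota$ is onto, and
    $\gh$ is isomorphic to the restriction of $\gamma$ to a complement
    of the radical.  This proves (1).

    Let $q$ be concentrated, and choose a nonzero $\varphi\in H^*$ such
    that every $x$ with $\varphi(x)=1$ is a slot of $q$.  The map
    $a:x\mapsto\varphi(x)q$ belongs to $\Hh$, and $a*\Hh=\{0,q\}$ by
    \eqref{eq:dense}.  Proposition~\ref{pr:split}, applied to $\gh$
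    and $a$, proves (2).
\end{proof}

\begin{proof}[Proof of the Corollary]
    Suppose that the chosen pairing $\gamma$ has a concentrated class.
    Then $\gh=\gamma_1\times\gamma_2$, where $\gamma_1$ is of local
    type or is the group extension of a pairing $\gamma'$ on a nonzero
    space.  The targets of $\gamma_2$ and $\gamma'$ are smaller than
    $Q$, so these pairings are of elementary type.  Then so is $\gh$,
    and hence so is $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
    In a direct product, a class with two nonzero components has no
    slot in $H_1\cup H_2$ and so is not concentrated.  A class in
    $Q_i$ is concentrated in the product exactly when it is
    concentrated in the $i$-th factor.  Hence a direct product
    satisfies (1) if and only if both factors do.

    (2)$\implies$(1).  The nonzero class of a pairing of local type is
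    concentrated.  In the group extension of a totally degenerate
    pairing, each nonzero class is of the form $tb$, and
    $Q(b)=\{0,tb\}$.

    (1)$\implies$(2).  We use induction on $|Q|$, the case $Q=0$ being
    trivial.  The proof of Theorem~\ref{th:main} shows that a
    concentrated class of $\gamma$ remains concentrated in $\gh$.  So
    $\gh=\gamma_1\times\gamma_2$, where $\gamma_1$ is as in
    Theorem~\ref{th:main}(2) and both factors satisfy (1).  By
    induction, $\gamma_2$ satisfies (2).

    Suppose that $\gamma_1$ is the group extension of
    $(H',Q',\gamma')$, where $\gamma'$ has nonzero radical.  We claim
    that $Q'=0$.  This is clear if $\dim H'=1$, so assume that
    $\dim H'\ge2$.  For $x\in H'$ we have
    \begin{equation*}
        Q(x)=xH'+\langle tx\rangle,\qquad Q(t+x)=\{xb+tb : b\in H'\}.
    \end{equation*}
    Let $q'+tb$ be concentrated, with $q'\in Q'$ and $b\in H'$.  If
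    $b=0$, then it has no slot in the generating set $t+H'$, which is
    impossible.  So $b\ne0$, and no element of $H'\setminus\{b\}$ is a
    slot.  These elements generate $H'$.  Hence $t$ must be a slot,
    which means that $q'=0$.  All concentrated classes therefore lie in
    $tH'$, and the claim follows.

    Thus $\gh$ satisfies (2).  By Theorem~\ref{th:main}(1), so does
    $\gamma$.
\end{proof}

\begin{remark}
    Let $G=\Gal(F(2)/F)$ be finitely generated of cohomological
    dimension $2$.  By \cite[Theorem~1.3]{P}, $G$ is built from
    procyclic groups and Demu\v{s}kin groups by free products and
    semidirect products with $\mathbb{Z}_2$.  A semidirect product
    raises the cohomological dimension by one.  So $G$ is a free
    product of a free group, Demu\v{s}kin groups, and groups
    $\mathbb{Z}_2\rtimes G'$ with $G'$ free.  Its cup product is
    therefore as in Theorem~\ref{th:class}(2).
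\end{remark}

\begin{remark}\label{re:open}
    By the Corollary, it remains to prove Marshall's conjecture for
    pairings without concentrated classes.  Such pairings exist with
    $Q\ne0$, for instance the exterior product on $\F_2^3$.  The
    conjecture predicts that they have a direct factor which is a
    nondegenerate group extension.  Our method does not produce that
    factor.  The obstacle is Lemma~\ref{le:U}(1), which ties $P$ to $S$
    only when $|Q(a)|=2$.
\end{remark}

\section{Demu\v{s}kin Groups}

At the prime $2$, the characterization of Demu\v{s}kin groups in
\cite{LLMS} rests on \cite[Proposition~1]{LLMS}, whose hypothesis is
that \emph{every} class in $H^2(G,\F_2)$ vanishes on every subgroup of
index $2$.  Lemma~\ref{le:count} shows that one nonzero class is
enough.

\begin{theorem}
    Let $G$ be a finitely generated pro-$2$-group whose cup product
    $H^1(G,\F_2)\times H^1(G,\F_2)\to H^2(G,\F_2)$ is a
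    $2$-quaternionic pairing.  Then $G$ is a Demu\v{s}kin group if and
    only if some nonzero $q\in H^2(G,\F_2)$ restricts to zero on every
    subgroup of index $2$.
\end{theorem}

\begin{proof}
    Let $c\in H^1(G,\F_2)$ be nonzero.  The cohomology sequence of
    \begin{equation*}
        0\to\F_2\to\F_2[G/\ker c]\to\F_2\to0
    \end{equation*}
    shows that the kernel of restriction from $H^2(G,\F_2)$ to
    $H^2(\ker c,\F_2)$ is $Q(c)$.  So the condition says that every
    nonzero $c$ is a slot of $q$.  This holds when $G$ is
    Demu\v{s}kin, that is, when the pairing is of local type.
    Conversely, if it holds, then Lemma~\ref{le:count} with $D=0$ gives
    $Q(c)=\{0,q\}$ for all $c\ne0$.  Hence the pairing is of local
    type.
\end{proof}

\end{document}
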